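# Sharp stochastic integrability of correctors under multiscale logarithmic Sobolev inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gloria, Neukamm and Otto found the optimal scaling of the homogenization corrector for elliptic systems whose coefficients satisfy a multiscale logarithmic Sobolev inequality with correlation exponent $\beta>0$. Their bounds have stretched exponential moments of order at most 1, and they expected order 2 for averages of the corrector gradient. Under the same hypotheses we determine the optimal orders. Order 2 holds for all ensembles exactly when $\beta\ge2$ for scalar equations, and exactly when $\beta\ge d$ for systems. For $\beta>d$ the corrector gradient and flux are sub-Gaussian against every $L^2$ test function. For the corrector itself the optimal order is $\beta\wedge d$ for scalar equations (up to a logarithm if $\beta=d\ge3$) and $2(\beta\wedge d)/d$ for systems.

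## 1. Setting and results

### 1.1 Setting

We use the setting of [GNO]. Let $d\ge2$, $m\ge1$ and $0<\lambda\le1$. Let $\Omega$ be the set of measurable fields $a$ of linear maps on $\mathbb R^{m\times d}$ with

$$|a(x)\xi|\le|\xi|,\qquad \int\nabla\zeta\cdot a\nabla\zeta\ge\lambda\int|\nabla\zeta|^2\quad\text{for all }\zeta\in C_c^\infty(\mathbb R^d;\mathbb R^m),$$

with the Borel $\sigma$-algebra of $L^1_{\rm loc}$. Neither symmetry nor pointwise ellipticity is assumed.

Let $\mathbb P$ be a stationary ergodic probability measure on $\Omega$. Throughout, we assume for some $\beta>0$ the multiscale logarithmic Sobolev inequality of [DG]:

$$\operatorname{Ent}(F^2)\le\mathbb E\,N\Big(\frac{\partial F}{\partial a}\Big)^2,\qquad N(h)^2=\int_1^\infty\!\!\int_{\mathbb R^d}\Big(\int_{B_l(x)}|h|\Big)^2dx\,\frac{dl}{l^d(l+1)^{\beta+1}}.\tag{LSI}$$

We write $\langle f\rangle_D$ for the spatial average over $D$, $\|\cdot\|_{L^p}$ for spatial norms, and $\|\cdot\|_p$ for the norm of $L^p(\mathbb P)$. Constants depend only on $d,m,\lambda,\beta$ unless stated otherwise. The notation $Z=O_\alpha(s)$ means $\mathbb E\exp((|Z|/Cs)^\alpha)\le2$. Equivalently, $\|Z\|_p\lesssim p^{1/\alpha}s$ for all $p\ge1$.

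For a unit $e\in\mathbb R^{m\times d}$, let $(\phi,\sigma)$ be the extended corrector [GNO, Definition 2]. With $\bar ae=\mathbb E\,a(\nabla\phi+e)$ and $q=a(\nabla\phi+e)-\bar ae$, it satisfies

$$\nabla\cdot q=0,\qquad \partial_k\sigma_{jk}=q_j,\qquad\sigma_{jk}=-\sigma_{kj},\qquad-\Delta\sigma_{jk}=\partial_jq_k-\partial_kq_j.$$

The field $Y=(\nabla\phi,q,\nabla\sigma)$ is stationary, centered and square integrable. Almost surely $R^{-2}\langle|(\phi,\sigma)|^2\rangle_{B_R}\to0$. We normalize $\langle(\phi,\sigma)\rangle_{B_1}=0$ and set

$$Y(g)=\int g\cdot Y,\qquad X(x)=\langle|(\phi,\sigma)|^2\rangle_{B_1(x)}^{1/2}.$$

If the deterministic field $g$ is not compactly supported, $Y(g)$ means the limit in $L^2(\mathbb P)$ of $Y(g1_{B_n})$. Its existence is part of the statements below.

Put $\bar\beta=\beta\wedge d$ and

$$\pi_*(r)=\begin{cases}r^{\bar\beta}&\beta\ne d,\\ r^d/(1+\log r)&\beta=d,\end{cases}\qquad \ell_p=\pi_*^{-1}(p),\qquad \mu_*(r)^2=1+\int_1^{r+2}\frac{\rho\,d\rho}{\pi_*(\rho)}.$$

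Here $\pi_*$ is an increasing bijection of $[1,\infty)$. The functions $\pi_*$ and $\mu_*$ are comparable to the scaling factors of [GNO].

Finally, set $\bar\kappa=1$ if $m=1$ and $\bar\kappa=d/2$ if $m\ge2$. There is $\kappa=\kappa(d,m,\lambda)\in(0,\bar\kappa)$ such that, for every $a\in\Omega$ and every $a$-harmonic $u$ in $B_R$,

$$\langle|\nabla u|^2\rangle_{B_\rho}\lesssim(R/\rho)^{2\kappa}\langle|\nabla u|^2\rangle_{B_R}\qquad(0<\rho\le R).\tag{1.1}$$

This is the De Giorgi–Nash theorem for $m=1$ and the hole-filling estimate in general. Increasing $\kappa$ slightly, we assume $\kappa\neq1$.

### 1.2 Previous results

Under (LSI), [GNO, Theorems 1–3] prove $Y(g)=O_{\alpha_1}(\pi_*(r)^{-1/2})$ for averages of $\nabla(\phi,\sigma)$ against suitable smooth gradient fields at scale $r$. They also prove $X(x)=O_{\alpha_2}(\mu_*(|x|))$ and a two-scale expansion with exponent $\alpha_2$. Here

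$$\alpha_1=\frac{4d\bar\beta}{d\bar\beta+\bar\beta^2+2d^2}\le1,\qquad\alpha_2=\frac{2\bar\beta}{2(d-1)+\bar\beta}\le1.$$

They expect the first bound to hold with exponent 2. The closest other results are the following.

- Fischer and Otto [FO] prove Gaussian tails for averages, for deviations of size at most 1. They treat functions of Gaussian fields with $\beta\le1/C(d,\lambda)$.
- Clozeau [C] recovers the scalings of [GNO] by a semigroup method, with smaller exponents.
- Armstrong and Kuusi [AK, Theorem 7.1] treat scalar equations by renormalization, under a strengthened "concentration for sums" condition. Their estimates are sharp in scaling and integrability for a class of functions of Gaussian fields. Under a logarithmic Sobolev inequality alone their integrability is suboptimal [AK, §7.6, Theorem 7.13].
- Under finite range of dependence, a different hypothesis, [AKM] and [GO] obtain every exponent below 2 for averages. For $d\ge3$, [GO] obtains exponent 2 for the corrector of a system. The 2026 survey table in [GQ, §1.1] records a later bound of Gloria and Otto for averages, which is Gaussian up to a polylogarithmic factor.

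### 1.3 New results

**Theorem A (all $L^2$ test functions).** If $\beta>d$, then $Y(g)=O_2(\|g\|_{L^2})$ for every $g\in L^2(\mathbb R^d)$.

**Theorem B (averages).** Let $\beta>0$ and $r\ge1$, and let $g$ be measurable with $|g(x)|\le(|x|+r)^{-d}$. Then

$$\|Y(g)\|_p\lesssim\begin{cases}\sqrt{p/\pi_*(r)}&1\le p\le\pi_*(r),\\(\ell_p/r)^\kappa&p\ge\pi_*(r).\end{cases}\tag{1.2}$$

In particular, $\mathbb P(|Y(g)|>t)\le Ce^{-ct^2\pi_*(r)}$ for $0<t\le1$, and

$$Y(g)=O_\alpha(\pi_*(r)^{-1/2})\quad\text{with}\quad\alpha=\min\{2,\bar\beta/\kappa\}.$$

**Theorem C (the corrector).** Let $\beta>0$, $x\in\mathbb R^d$ and $r=|x|+2$. For all $p\ge1$,

$$\|X(x)\|_p\lesssim\ell_p^{\kappa}(\ell_p\wedge r)^{(1-\kappa)_+}+\sqrt p\,\Big(\int_{\ell_p}^{\ell_p\vee r}\frac{\rho\,d\rho}{\pi_*(\rho)}\Big)^{1/2}.\tag{1.3}$$

In particular, $X(x)=O_\alpha(\mu_*(|x|))$ with $\alpha=\bar\beta/\bar\kappa$. The one exception is $m=1$, $\beta=d\ge3$. There $\|X(x)\|_p\lesssim(p(1+\log p))^{1/d}$, so every $\alpha<d$ is allowed.

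The two-scale expansion inherits these exponents (Corollary 7).

**Theorem D (optimality).** Let $\beta>0$, $m\in\{1,d\}$ and $\alpha>\bar\beta/\bar\kappa$. There are $\lambda>0$, a symmetric and pointwise elliptic ensemble satisfying (LSI), a direction $e$, and $\psi\in C_c^\infty(B_1;\mathbb R^m)$ such that, for every $c>0$,

$$\mathbb E\exp\Big(c\Big|\int\nabla\psi\cdot\nabla\phi\Big|^\alpha\Big)=\infty\qquad\text{and}\qquad\mathbb E\exp\big(cX(0)^\alpha\big)=\infty.$$

A multiple of $\nabla\psi$ is an admissible test field in [GNO, Theorem 1]. So the expected exponent 2 is correct for scalar equations if and only if $\beta\ge2$, and for general systems if and only if $\beta\ge d$.

The exponents valid for every $\lambda$ are as follows, with the logarithmic exception above.

| | [GNO] | here, scalar | here, systems |
|---|---|---|---|
| averages | $\alpha_1$ | $\beta\wedge2$ | $2\bar\beta/d$ |
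| corrector | $\alpha_2$ | $\bar\beta$ | $2\bar\beta/d$ |

Each entry strictly improves [GNO], for every $d$ and $\beta$. For instance, if $d=3$, $m=1$ and $\beta>3$, the exponents rise from $1$ and $6/7$ to $2$ and $3$. Theorem D shows that the entries cannot be increased, apart from the scalar averaging exponent 2 when $\bar\beta>2$. That exponent cannot be exceeded whenever the rescaled averages have a nondegenerate Gaussian limit.

For the scalar Gaussian ensembles covered by [AK], Theorems B and C overlap with that work, and no priority is claimed for the overlap. What is new in them is that (LSI) alone suffices, also for systems that are coercive only in the integrated sense. To my knowledge, Theorems A and D are new even for scalar equations with Gaussian coefficients.

**Method.** Applying (LSI) directly to $Y(g)$ requires high moments of a quartic expression in gradients of solutions, and integrability is lost there. We instead bound the finite difference between an arbitrary field $a$ and a *typical* field $b$, using a weight that depends only on $b$. This weight needs to be controlled only with probability $1/2$.

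## 2. Preliminaries

For $1\le\rho\le R$ and $s<\bar\beta$ (also $s=\bar\beta$ if $\beta\ne d$),

$$(R/\rho)^s\lesssim_s\frac{\pi_*(R)}{\pi_*(\rho)}\le(R/\rho)^{\bar\beta},\qquad R^{-\beta}+\big\langle(1+|\cdot|)^{-\beta}\big\rangle_{B_R}\lesssim\frac1{\pi_*(R)}.\tag{2.1}$$

The volume $|B_l(y)\cap B_l(z)|$ vanishes for $l\le|y-z|/2$, is at most $Cl^d$, and is comparable to $l^d$ for $l\ge|y-z|$. Expanding the square in $N$, we get for $h\ge0$ and $\bar h(x)=\int_{B_1(x)}h$

$$N(h)^2\simeq\iint\frac{h(y)h(z)}{(1+|y-z|)^\beta}\,dy\,dz\simeq\iint\frac{\bar h(y)\bar h(z)}{(1+|y-z|)^\beta}\,dy\,dz.\tag{2.2}$$

For $f\in L^2$, let $T_af=\nabla u\in L^2$ be the Lax–Milgram solution of $\nabla\cdot(a\nabla u+f)=0$. Then $\|T_a\|\le1/\lambda$ and $T_a^*=T_{a^*}$. Let $P=-T_{\rm Id}$ be the orthogonal projection onto gradients. Fix a radial $\chi\in C_c^\infty(B_2;[0,1])$ equal to 1 on $B_1$.

### 2.1 Large-scale regularity

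The only quantitative homogenization result we import is [GNO, Lemma 1], proved in [GNO2]. We apply it to $a$ and $a^*$ and take the larger of the two radii. This gives a stationary, $\frac18$-Lipschitz field $r_*\ge1$ with

$$\mathbb E\exp\big(c\,\pi_*(r_*(0))\big)\le2\tag{R0}$$

and the following almost sure properties, for both $a$ and $a^*$. Write

$$[f]_*(x)=\Big(r_*(x)^{-d}\int_{B_1(x)}|f|^2\Big)^{1/2}\lesssim\langle|f|^2\rangle^{1/2}_{B_{r_*(x)}(x)}.$$

For $x=0$ and almost every $x$: if $\nabla\cdot(a\nabla u+f)=0$ in $B_R(x)$ and $r_*(x)\le\rho\le R$, then

$$\langle|\nabla u|^2\rangle_{B_\rho(x)}\lesssim\langle|\nabla u|^2\rangle_{B_R(x)}+R^2\sup_{B_R(x)}|\nabla f|^2.\tag{R1}$$

For compactly supported $f\in L^8$,

$$\|[T_af]_*\|_{L^8}\lesssim\|f\|_{L^8}.\tag{R2}$$

The last bound is part (c) of the cited lemma with exponent 8, followed by the Hardy–Littlewood maximal inequality.

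Let $\Omega_0$ be an event of full probability on which these properties hold and the correctors exist and are sublinear. On $\Omega_0$, Caccioppoli's inequality and (R1) with $R\to\infty$ show that sublinear entire $a$-harmonic functions are constant. They also give $\langle|\nabla\phi+e|^2\rangle_{B_\ell}\lesssim1$ for $\ell\ge r_*(0)$. Hence, by (1.1),

$$\langle|(\nabla\phi,q)|^2\rangle_{B_\rho}^{1/2}\lesssim(\ell/\rho)^\kappa\qquad\text{if }\ell\ge\rho\vee r_*(0).\tag{2.3}$$

### 2.2 Two reductions

Let $(e_i)$ be an orthonormal basis of $\mathbb R^{m\times d}$, with correctors $(\phi_i,\sigma_i)$ and fluxes $q_i$. For $\bar u\in H^1_{\rm loc}$ and a Lipschitz field $\xi=\xi_ie_i$, the usual two-scale identity reads

$$\nabla\cdot a\nabla(\bar u+\xi_i\phi_i)=\nabla\cdot\big(\bar a\xi+a(\nabla\bar u-\xi)+\mathcal R\big),\qquad|\mathcal R|\lesssim|\nabla\xi|\sum_i|(\phi_i,\sigma_i)|.\tag{2.4}$$

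To see this, expand the left side and write $\xi_iq_{ij}=\partial_k(\xi_i\sigma_{ijk})-\sigma_{ijk}\partial_k\xi_i$. The first term is divergence free by skew-symmetry. The identity remains valid with the correctors of another field that equals $a$ on the support of $\xi$.

**Lemma 1.** For $R\ge1$ set $\bar u_R(x)=\chi(x/R)\,ex$ and $U_a=U_a^R=-T_a(\bar a\nabla\bar u_R)$. For $a,b\in\Omega$,

$$U_a-U_b=T_a\big((a-b)U_b\big)=T_b\big((a-b)U_a\big).\tag{2.5}$$

For $a\in\Omega_0$ we have $[U_a]_*\lesssim1$ everywhere, uniformly in $R$. Moreover $U_a^R\to\nabla\phi+e$ in $L^2_{\rm loc}$ as $R\to\infty$.

*Proof.* Identity (2.5) follows from $\nabla\cdot(aU_a-bU_b)=0$.

The energy estimate gives $\|U_a\|_{L^2}^2\lesssim R^d$. This bounds $[U_a]_*(x)$ when $r_*(x)>R$. Otherwise use (R1) and $|\nabla^2\bar u_R|\lesssim1/R$. The bound extends to all $x$ by continuity.

Apply (2.4) with $\xi=\nabla\bar u_R$. It gives $U_a-\nabla(\bar u_R+\xi_i\phi_i)=T_a\mathcal R$, where $\mathcal R=0$ in $B_R$. By sublinearity, $\|\mathcal R\|_{L^2}^2=o(R^d)$. For fixed $\rho\ge r_*(0)$, (R1) now gives

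$$\langle|U_a-\nabla\phi-e|^2\rangle_{B_\rho}\lesssim R^{-d}\|\mathcal R\|_{L^2}^2\to0.\qquad\square$$

For compactly supported $g=(g_1,g_2)\in L^2$, define

$$F=\int(g_1\cdot\nabla\phi+g_2\cdot q),\qquad F^R(a)=\int(g_1\cdot U_a+g_2\cdot aU_a).\tag{2.6}$$

By (2.5), $F^R$ is continuous on $\Omega$. By Lemma 1, $F^R(a)-F^R(a')\to F(a)-F(a')$ for $a,a'\in\Omega_0$. Thus tail bounds for these differences pass to $F$ by Fatou's lemma. Since $\mathbb EF=0$, Jensen's inequality gives $\|F\|_p\le\|F(a)-F(a')\|_p$ for independent $a,a'$.

The next lemma reduces averages of $\nabla\sigma$ to averages of $q$.

**Lemma 2.** Let $g\in L^2(\mathbb R^d;\mathbb R^{m\times d})$ have compact support. There are deterministic, compactly supported fields $g^n$ such that $\int g^n\cdot q\to\int g\cdot\nabla\sigma_{jk}$ almost surely and, for large $n$,

$$|g^n|\le|Pg|+C_g\,n^{-d}1_{B_{2n}\setminus B_n}.$$

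*Proof.* Let $\zeta=\Delta^{-1}\nabla\cdot g$. Then $\nabla\zeta=Pg$, and $|\zeta|+|x||\nabla\zeta|\le C_g|x|^{1-d}$ for large $|x|$. Put $\chi_n=\chi(\cdot/n)$ and $\zeta_n=\chi_n\zeta$. For large $n$,

$$\nabla\cdot(\nabla\zeta_n-g)=2\nabla\zeta\,\nabla\chi_n+\zeta\Delta\chi_n.$$

Hence $|\int(\nabla\zeta_n-g)\cdot\nabla\sigma_{jk}|\le C_gn^{-1}\langle|\sigma|\rangle_{B_{2n}}\to0$. The equation for $\sigma$ gives

$$\int\nabla\zeta_n\cdot\nabla\sigma_{jk}=\int(\partial_k\zeta_n\cdot q_j-\partial_j\zeta_n\cdot q_k),$$

and the right side defines $g^n$. $\square$

## 3. Concentration by comparison with typical fields

The next lemma uses McShane's extension formula and Herbst's argument [L]. Condition (i) is modelled on the one-sided Lipschitz condition used with Talagrand's convex distance inequality [T]. Here $|a-b|$ is the pointwise Hilbert–Schmidt norm, which is bounded on $\Omega\times\Omega$.

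**Lemma 3.** Let $H\subset G$ be events with $\mathbb P(H)\ge1/2$, and let $F:\Omega\to\mathbb R$ be measurable. Suppose that for each $b\in H$ there is $0\le h_b\in L^1(\mathbb R^d)$ such that

$$|F(a)-F(b)|\le D_b(a)\qquad\text{for all }a\in G,$$

where either

1. $D_b(a)=\int h_b|a-b|$ and $N(h_b)\le L$ (case (i)); or
2. $\beta>d$, $D_b(a)=(\int h_b|a-b|^2)^{1/2}$ and $\sup_x\int_{B_1(x)}h_b\le L^2$ (case (ii)).

Then, for independent $a,a'$ with law $\mathbb P$ and all $t>0$,

$$\mathbb P\big(a,a'\in G,\ |F(a)-F(a')|>t\big)\le8e^{-ct^2/L^2}.\tag{3.1}$$

*Proof.* The set $\{(b,h_b,F(b)):b\in H\}$ lies in the separable metric space $L^1_{\rm loc}\times L^1\times\mathbb R$. Choose $b_1,b_2,\ldots\in H$ whose triples are dense in it. No measurability of $b\mapsto h_b$ is needed. Set

$$\Phi_n(a)=\min_{i\le n}\big(F(b_i)+D_{b_i}(a)\big),\qquad\Phi=\lim_n\Phi_n.$$

By hypothesis $\Phi\ge F$ on $G$. If $a\in H$, take a sequence of the chosen triples converging to $(a,h_a,F(a))$. Along it,

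$$\int h_{b_i}|a-b_i|\le C\|h_{b_i}-h_a\|_{L^1}+\int h_a|a-b_i|\to0.$$

So $D_{b_i}(a)\to0$ in both cases, and $\Phi=F$ on $H$.

Regularize $D_b$ by

$$D_b^\epsilon=\int h_b(\epsilon^2+|a-b|^2)^{1/2}\ \text{ in case (i)},\qquad D_b^\epsilon=\Big(\epsilon^2+\int h_b|a-b|^2\Big)^{1/2}\ \text{ in case (ii)}.$$

In case (i), $|\partial D_b^\epsilon/\partial a|\le h_b$. In case (ii), (2.2), Young's inequality and Cauchy–Schwarz give

$$N\Big(\frac{\partial D_b^\epsilon}{\partial a}\Big)^2\lesssim(D_b^\epsilon)^{-2}\int\Big(\int_{B_1(x)}h_b|a-b|\Big)^2dx\lesssim L^2.$$

Now consider the bounded smooth functional

$$\Phi_n^\epsilon=-\epsilon\log\sum_{i\le n}\exp\big(-(F(b_i)+D_{b_i}^\epsilon)/\epsilon\big).$$

Its derivative is a convex combination of the derivatives of the $D_{b_i}^\epsilon$. Therefore $N(\partial\Phi_n^\epsilon/\partial a)\lesssim L$ on all of $\Omega$. Herbst's argument gives $\mathbb Ee^{s(\Phi_n^\epsilon-\mathbb E\Phi_n^\epsilon)}\le e^{Cs^2L^2}$ for all $s\in\mathbb R$, and so

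$$\mathbb P\big(\Phi_n^\epsilon(a)-\Phi_n^\epsilon(a')>t\big)\le e^{-ct^2/L^2}.$$

Let $\epsilon\to0$ and then $n\to\infty$, using Fatou's lemma. Repeating the argument for $-F$, we obtain

$$\mathbb P\big(a\in G,\ a'\in H,\ |F(a)-F(a')|>t\big)\le2e^{-ct^2/L^2}.$$

Finally, compare $a$ and $a'$ with a third independent field conditioned to lie in $H$. This gives (3.1). $\square$

## 4. Proof of Theorem A

Let $\mathcal M$ be the centered Hardy–Littlewood maximal operator. We use a weighted form of Meyers' perturbation argument [M].

**Lemma 4.** There is $\varepsilon=\varepsilon(d,m,\lambda)\in(0,1)$ with the following property. Let $\varrho\ge1$ be a function with $\mathcal M\varrho<\infty$ almost everywhere, and let $W=(\mathcal M\varrho)^{1/2}$. Then, for all $a\in\Omega$ and $f\in L^2$,

$$\int W^{-\varepsilon}|T_af|^2\lesssim\int W^{-\varepsilon}|f|^2.$$

*Proof.* By the Coifman–Rochberg theorem [CR], $W$ is an $A_1$ weight whose constant depends only on $d$. So $W^{-1}$ is an $A_2$ weight, and the singular integral operator $P$ is bounded on $L^2(W^{-1})$, uniformly in $\varrho$ [S, Ch. V].

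Let $K=P(\mathrm{Id}-\lambda a)P$. Its norm on $L^2(W^{-1})$ is at most some $C_0(d,m)$. For a gradient field $v\in L^2$, coercivity gives

$$\|v-\lambda av\|_{L^2}^2\le(1-2\lambda^2+\lambda^2)\|v\|_{L^2}^2.$$

So the norm of $K$ on $L^2$ is at most $(1-\lambda^2)^{1/2}$. By Stein–Weiss interpolation [SW], its norm on $L^2(W^{-\varepsilon})$ is at most $(1-\lambda^2)^{(1-\varepsilon)/2}C_0^\varepsilon$. This is less than 1 for small $\varepsilon$. Since $T_af=-\lambda\sum_{n\ge0}K^nPf$, the claim follows. $\square$

*Proof of Theorem A.* For a field $b$, define the stationary weight

$$w_b=\Big(\mathcal M\big(r_*(b;\cdot)^{2d/\varepsilon}\big)\Big)^{\varepsilon/2}\ \ge\ r_*(b;\cdot)^d.$$

By (R0) and Wiener's maximal ergodic theorem in $L^2(\mathbb P)$, we have $\mathbb Ew_b(0)\lesssim1$. In particular $w_b$ is almost surely finite almost everywhere. We include this in the definition of $\Omega_0$.

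Let $g=(g_1,g_2)$ have compact support, and let $F,F^R$ be as in (2.6). By Markov's inequality, the event

$$H=\Big\{b\in\Omega_0:\int w_b|g|^2\le C\|g\|_{L^2}^2\Big\}$$

has probability at least $1/2$. By (2.5),

$$F^R(a)-F^R(b)=\int(g_1+a^*g_2)\cdot T_a\big((a-b)U_b\big)+\int g_2\cdot(a-b)U_b.$$

Lemma 4 applies to *every* $a$, although the weight is built from $b$. For $b\in H$ and $a\in\Omega$, Cauchy–Schwarz therefore yields

$$|F^R(a)-F^R(b)|\lesssim\|g\|_{L^2}\Big(\int w_b^{-1}|U_b|^2|a-b|^2\Big)^{1/2}.$$

The function $w_b^{-1}|U_b|^2$ is integrable. Since $r_*\ge\frac78r_*(x)$ on $B_1(x)$, Lemma 1 gives

$$\int_{B_1(x)}w_b^{-1}|U_b|^2\lesssim[U_b]_*(x)^2\lesssim1.$$

So case (ii) of Lemma 3 applies with $G=\Omega_0$ and $L=C\|g\|_{L^2}$, uniformly in $R$. Letting $R\to\infty$ gives $\|F\|_p\lesssim\sqrt p\,\|g\|_{L^2}$.

Lemma 2 and Fatou's lemma give the same bound for $\nabla\sigma$. General $g\in L^2$ follow by density. $\square$

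## 5. A moment bound for all $\beta$

Fix $\delta=\frac12\min\{\kappa,\bar\beta/2,1\}$. Given a *base scale* $r\ge1$, let

$$\rho_j=2^jr,\qquad A_0=B_r,\qquad A_j=B_{\rho_j}\setminus B_{\rho_{j-1}}\quad(j\ge1).$$

A *profile* is a positive sequence $(M_j)_{j\ge0}$ with

$$2^\delta\le\frac{M_{j+1}}{M_j}\le2,\qquad S^2:=\sum_j\frac{M_j^2}{\pi_*(\rho_j)}<\infty.$$

Put $k_j=M_j\rho_j^{-d}$, and let $k$ be the function equal to $k_j$ on $A_j$. We call $g$ *dominated* if it has compact support and $\langle|g|^8\rangle_{A_j}^{1/8}\le k_j$ for all $j$. Since $d\ge2$,

$$2^{-(d-\delta)(j-i)}\le\frac{k_j}{k_i}\le2^{-(j-i)}\quad(i\le j),\qquad\sum_ik_i\min\{1,2^{d(i-j)}\}\lesssim k_j.\tag{5.1}$$

Using (R0), fix a constant $r_0\ge8$ with $\mathbb P(r_*(0)>r_0/8)\le1/4$.

**Proposition 5.** Let $r\ge r_0$, let $g=(g_1,g_2)$ be dominated, and let $G=\Omega_0\cap\{r_*(0)\le r/8\}$. Then $F$ from (2.6) satisfies (3.1) with $L=CS$.

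*Proof.* It suffices to treat $F^R$, uniformly in $R$.

*Step 1: weighted energy estimates.* Let $a\in G$ and $T\in\{T_a,T_{a^*}\}$. If $f$ is supported in $A_i$ with $i\ge1$, then $Tf$ is the gradient of a solution of the homogeneous equation in $B_{\rho_{i-1}}$. For $j<i$, (R1) at the origin and the energy estimate give

$$\|1_{A_j}T1_{A_i}\|_{L^2\to L^2}\lesssim2^{-d|i-j|/2}.\tag{5.2}$$

For $j=i$ this is the energy estimate, and for $j>i$ it follows by duality, as in [GNO]. By (5.1), $(k_j/k_i)^{\pm1/2}2^{-d|i-j|/2}\le2^{-\delta|i-j|/2}$. Schur's test gives

$$\int k^{\pm1}|Tf|^2\lesssim\int k^{\pm1}|f|^2.\tag{5.3}$$

*Step 2: the finite difference.* Let $a,b\in G$. Set $f=g_1+b^*g_2$ and $V_b=T_{b^*}f+g_2$. Using both identities in (2.5),

$$\begin{aligned}F^R(a)-F^R(b)&=\int f\cdot(U_a-U_b)+\int g_2\cdot(a-b)U_a=\int V_b\cdot(a-b)U_a\\&=\int V_b\cdot(a-b)U_b+\int(a-b)^*V_b\cdot T_a\big((a-b)U_b\big).\end{aligned}$$

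Apply Young's inequality with weight $k$, then (5.3) for $T_a$, and finally $|a-b|^2\lesssim|a-b|$. This gives

$$|F^R(a)-F^R(b)|\lesssim\int h_b|a-b|,\qquad h_b=k^{-1}|V_b|^2+k|U_b|^2.\tag{5.4}$$

The weight $h_b$ depends only on $b$. It is integrable by (5.3), because $g$ has compact support and $U_b\in L^2$.

*Step 3: a bound on $V_b$.* We claim that, for $b\in G$,

$$\big\langle[V_b]_*^8\big\rangle_{A_j}^{1/8}\lesssim k_j.\tag{5.5}$$

For the summand $g_2$ this follows from Jensen's inequality. For the other summand, write $f=\sum_if_i$ with $f_i=f1_{A_i}$. The terms with $|i-j|\le1$ are bounded by (R2).

Let $|i-j|\ge2$ and $x\in A_j$. Then $r_*(x)\le r/8+\rho_j/8\le\rho_j/4$. The ball $B_{\rho_j/4}(x)$ lies in $A_{j-1}\cup A_j\cup A_{j+1}$ (with $A_{-1}=\emptyset$), so it does not meet $A_i$. By (R1) and (5.2), for almost every such $x$,

$$[T_{b^*}f_i]_*(x)\lesssim\rho_j^{-d/2}\,2^{-d|i-j|/2}\,\rho_i^{d/2}k_i=k_i\min\{1,2^{d(i-j)}\}.$$

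Summing with (5.1) proves (5.5).

*Step 4: the typical event.* On $A_j$, Lemma 1 gives $\bar h_b\lesssim r_*^d\,(k_j^{-1}[V_b]_*^2+k_j)$. Put $Z_j=\langle r_*^{4d}\rangle_{A_j}^{1/4}$. Hölder's inequality and (5.5) give $\langle\bar h_b^2\rangle_{A_j}^{1/2}\lesssim Z_jk_j$. Consequently, for $i\le j$,

$$\iint_{A_i\times A_j}\frac{\bar h_b(y)\bar h_b(z)}{(1+|y-z|)^\beta}\,dy\,dz\lesssim\frac{Z_iZ_jM_iM_j}{\pi_*(\rho_j)}.$$

For $j\le i+1$ this follows from Young's convolution inequality and (2.1). For $j\ge i+2$ it follows from $|y-z|\ge\rho_j/4$ and (2.1). By (2.2),

$$N(h_b)^2\lesssim Q:=\sum_{i\le j}\frac{Z_iZ_jM_iM_j}{\pi_*(\rho_j)}.$$

Stationarity and (R0) give $\mathbb EZ_iZ_j\lesssim1$. Also $\sum_{i\le j}M_i\lesssim M_j$. Hence $\mathbb EQ\lesssim S^2$.

The event $H=G\cap\{Q\le4\mathbb EQ\}$ has probability at least $1/2$, and $N(h_b)\lesssim S$ on it. Case (i) of Lemma 3 and (5.4) finish the proof. $\square$

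**Proposition 6.** Let $g$ be dominated at any base scale $r\ge1$. For $p\ge1$ let $J=\min\{j\ge0:\rho_j\ge\ell_p\}$. Then

$$\|Y(g)\|_p\lesssim\Theta(p):=\sum_{j<J}2^{\kappa(J-j)}M_j+\sqrt p\,\Big(\sum_{j\ge J}\frac{M_j^2}{\pi_*(\rho_j)}\Big)^{1/2}.$$

*Proof.* We first treat $F$ from (2.6) and show that

$$\mathbb P\big(|F(a)-F(a')|>C\Theta(p)\big)\le Ce^{-cp}\qquad(p\ge1).\tag{5.6}$$

If $\rho_J<r_0$, then $p$ is bounded and (5.6) is trivial. Otherwise let $G=\Omega_0\cap\{r_*(0)\le\rho_J/8\}$. By (R0) and (2.1), $\mathbb P(G^c)\le2e^{-cp}$.

Split $g$ into its parts on $\bigcup_{j<J}A_j$ and $\bigcup_{j\ge J}A_j$. On $G$, the first part contributes at most $C\sum_{j<J}2^{\kappa(J-j)}M_j$ to $|F|$, by (2.3). The second part is dominated at base scale $\rho_J$ by the profile $(M_{J+j})_{j\ge0}$. Proposition 5 applies to it and gives (5.6).

Next we compare $\Theta(sp)$ with $\Theta(p)$ for $s\ge1$. Let $J'$ be the index associated with $sp$. By (2.1), $2^{J'-J}\le2\ell_{sp}/\ell_p\lesssim s^{2/\bar\beta}$. For $J\le j<J'$ we have $\pi_*(\rho_j)<sp$, and hence $M_j\le\sqrt s\,\Theta(p)$. It follows that

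$$\Theta(sp)\lesssim s^n\Theta(p),\qquad n=\tfrac12+2\kappa/\bar\beta.$$

Thus (5.6) gives $\mathbb P(|F(a)-F(a')|>Cs^n\Theta(p))\le Ce^{-csp}$ for all $s\ge1$. Integrating, and using $s^{np}e^{-csp/2}\le C^p$, we obtain $\|F\|_p\lesssim\Theta(p)$.

For $\nabla\sigma$, note that $\langle|Pg|^8\rangle_{A_j}^{1/8}\lesssim k_j$. Indeed, $P$ is bounded on $L^8$, which handles $g1_{A_i}$ for $|i-j|\le1$. For the other $i$, the kernel bound $C|x-y|^{-d}$ gives $|P(g1_{A_i})|\lesssim k_i\min\{1,2^{d(i-j)}\}$ on $A_j$, and (5.1) applies.

Since $M_j\to\infty$, the fields $g^n/C$ of Lemma 2 are therefore dominated for all large $n$, with $C$ independent of $g$. Fatou's lemma concludes the proof. $\square$

## 6. Proofs of Theorems B and C

*Proof of Theorem B.* Suppose first that $g$ has compact support. It is dominated at base scale $r$ by $M_j=2^d2^{\delta j}$. Since $2\delta<\bar\beta$, the second sum in $\Theta(p)$ is comparable to its first term.

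If $\ell_p\le r$, then $J=0$ and $\Theta(p)\lesssim\sqrt{p/\pi_*(r)}$. Otherwise $2^J\le2\ell_p/r$, and $\delta<\kappa$ gives $\Theta(p)\lesssim2^{\kappa J}+2^{\delta J}\lesssim(\ell_p/r)^\kappa$. This proves (1.2).

For general $g$ and $n<n'$, we have $|g1_{B_{n'}\setminus B_n}|\le2^d(|x|+n)^{-d}$. By (1.2) at scale $n$, the sequence $Y(g1_{B_n})$ is Cauchy in every $L^p(\mathbb P)$. So (1.2) passes to the limit.

The tail bound is Markov's inequality with $p=ct^2\pi_*(r)$; it is trivial if this number is below 1.

Finally let $\alpha=\min\{2,\bar\beta/\kappa\}$. Then $\alpha\kappa\le\bar\beta$, with strict inequality if $\beta=d$, because $\kappa<d/2$. For $p\ge\pi_*(r)$, (2.1) gives

$$(\ell_p/r)^\kappa\lesssim(p/\pi_*(r))^{1/\alpha}\le p^{1/\alpha}\pi_*(r)^{-1/2}.\qquad\square$$

*Proof of Theorem C.* Write $\Psi=(\phi,\sigma)$, $\Psi_s(y)=\langle\Psi\rangle_{B_s(y)}$ and $\ell=\ell_p$. By Poincaré's inequality,

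$$X(x)\lesssim\|\nabla\Psi\|_{L^2(B_1(x))}+|\Psi_1(x)-\Psi_1(0)|.$$

*The local term.* By stationarity take $x=0$. By (2.3), $\|(\nabla\phi,q)\|_{L^2(B_2)}\lesssim r_*(0)^\kappa$. By (2.1), $r_*\lesssim\ell\,(1+\pi_*(r_*)/p)^{2/\bar\beta}$. So (R0) gives $\|r_*(0)^\kappa\|_p\lesssim\ell^\kappa$.

In $B_2$, write $\sigma$ as a harmonic function plus a function in $H_0^1(B_2)$. The gradient of the latter has $L^2$ norm at most $C\|q\|_{L^2(B_2)}$. The mean value property of the harmonic part gives

$$\|\nabla\sigma\|_{L^2(B_1)}\lesssim\|q\|_{L^2(B_2)}+\Big(\int_{B_1}\big|\langle\nabla\sigma\rangle_{B_1(y)}\big|^2dy\Big)^{1/2}.$$

Apply Minkowski's inequality in $L^{p\vee2}(\mathbb P)$, stationarity, and Theorem B at scale 1. The local term is then bounded by $C\ell^\kappa$ in $L^p(\mathbb P)$.

*The difference of averages.* We pass through $\Psi_r(0)$ and $\Psi_r(x)$, using

$$\Psi_r(0)-\Psi_1(0)=\int_1^r\Big\langle\nabla\Psi(y)\frac ys\Big\rangle_{y\in B_s}ds,\qquad\Psi_r(x)-\Psi_r(0)=\int_0^1\langle\nabla\Psi\rangle_{B_r(tx)}\,x\,dt.$$

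The third increment, $\Psi_r(x)-\Psi_1(x)$, has the same law as the first. Each component of these expressions has the form $Y(g)$ with $|g(y)|\lesssim(1+|y|)^{1-d}1_{B_{2r}}(y)$. Such a $g$ is dominated at base scale 1 by

$$M_j=C\min\{2^j,\ r^{1-\delta}2^{\delta j}\}.$$

Here $\ell\le2^J<2\ell$. Since $\delta<\kappa\ne1$, the first sum in $\Theta(p)$ is at most $C\ell^\kappa(\ell\wedge r)^{(1-\kappa)_+}$.

If $\ell\ge r$, the second term of $\Theta(p)$ is at most $Cr(\ell/r)^\delta\le C\ell^\kappa r^{1-\kappa}$. If $\ell<r$, its square is at most

$$Cp\Big(\frac{\ell^2}{\pi_*(\ell)}+\int_\ell^r\frac{\rho\,d\rho}{\pi_*(\rho)}\Big)=C\ell^2+Cp\int_\ell^r\frac{\rho\,d\rho}{\pi_*(\rho)}.$$

This proves (1.3).

*The exponents.* If $\bar\beta>2$, then (2.1) and (1.3) give $\|X(x)\|_p\lesssim\ell_p^{\kappa\vee1}$. For $m=1$ this is $\ell_p$, as claimed. For $m\ge2$ we have $\kappa\vee1<d/2$, so it is at most $Cp^{\bar\kappa/\bar\beta}$, even if $\beta=d$.

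Let $\bar\beta\le2$. The second term of (1.3) is at most $\sqrt p\,\mu_*(|x|)$, and $\frac12\le\bar\kappa/\bar\beta$. If $\kappa>1$, the first term is $\ell^\kappa\lesssim p^{\bar\kappa/\bar\beta}$. If $\kappa<1$, put $s=\ell\wedge r$. By (2.1), the first term is

$$s(\ell/s)^\kappa\lesssim s\,(p/\pi_*(s))^{1/\bar\beta}\le p^{1/\bar\beta}s\,\pi_*(s)^{-1/2}\lesssim p^{1/\bar\beta}\mu_*(|x|).\qquad\square$$

**Corollary 7.** Let $f\in H^1$ and $0<\epsilon\le1$. Let $\nabla u_\epsilon=T_{a(\cdot/\epsilon)}f$ and $\nabla\bar u=T_{\bar a}f$. Set $\bar u_\epsilon(x)=\langle\bar u\rangle_{B_\epsilon(x)}$ and

$$z_\epsilon=u_\epsilon-\bar u_\epsilon-\epsilon\,\phi_i(\cdot/\epsilon)\,(e_i\cdot\nabla\bar u_\epsilon).$$

With $\alpha$ as in Theorem C,

$$\|\nabla z_\epsilon\|_{L^2}=O_\alpha\Big(\epsilon\,\mu_*(1/\epsilon)\big(\|\nabla f\|_{L^2}+\|\mu_*(|\cdot|)\nabla^2\bar u\|_{L^2}\big)\Big).$$

*Proof.* As in the proof of [GNO, Theorem 3], identity (2.4), the energy estimate and Jensen's inequality give

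$$\|\nabla z_\epsilon\|_{L^2}^2\lesssim\epsilon^2\|\nabla f\|_{L^2}^2+\epsilon^2\sum_i\int X_i(x/\epsilon)^2|\nabla^2\bar u(x)|^2dx,$$

where $X_i$ is $X$ for the direction $e_i$. Now use Minkowski's inequality, Theorem C, and $\mu_*(|x|/\epsilon)\lesssim\mu_*(1/\epsilon)\mu_*(|x|)$. $\square$

## 7. Proof of Theorem D

We plant a singular coefficient field in $B_R$ by a Cameron–Martin shift. This costs roughly $e^{-R^{\bar\beta}}$ in probability and makes the corrector gradient of size roughly $R^{\bar\kappa}$ in $B_1$.

Choose $\eta\in(0,1)$ with $\alpha(\bar\kappa-\eta)>\bar\beta+2\eta$, and set

$$\beta_1=\beta\wedge1,\qquad\nu=\tfrac12\min\Big\{\frac\eta{d+1},\frac{\beta_1}3\Big\},\qquad\tau=\frac\nu2,\qquad\gamma=\bar\kappa-\tau.$$

Then $\tau<\eta$ and $\alpha\gamma>\bar\beta+2\eta$. In this section constants may depend on these choices, but not on the large parameter $R$.

Take $ex=x_1$ if $m=1$, and $ex=x/\sqrt d$ if $m=d$. Put $v(x)=|x|^{-\gamma}ex$ and $\theta=x/|x|$.

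**Step 1: singular coefficients.** We use versions of the examples of Meyers [M] and De Giorgi [D]. If $m=1$, let

$$a_0(\theta)=\theta\otimes\theta+\frac{(1-\gamma)(d-1-\gamma)}{d-1}\,(I-\theta\otimes\theta).$$

In polar coordinates one finds $\nabla\cdot a_0\nabla v=0$ away from the origin.

If $m=d$, let $E=I-\gamma\,\theta\otimes\theta$ and $Q=(d-1-\gamma)I+\gamma\,\theta\otimes\theta$. Direct computation gives

$$\nabla(|x|^{-\gamma}x)=|x|^{-\gamma}E,\qquad\nabla\cdot(|x|^{-\gamma}Q)=0,\qquad E\cdot Q=(d-1)(d-2\gamma)>0.$$

Define a linear map on $\mathbb R^{d\times d}$ by

$$a_0(\theta)=c_0\Big(\mathrm{Id}-\frac{E\otimes E}{|E|^2}+\frac{Q\otimes Q}{E\cdot Q}\Big),$$

with $c_0>0$ so small that its norm is at most 1. Then $a_0E=c_0Q$.

In both cases $a_0$ is smooth on the sphere, symmetric, uniformly positive definite and $O(d)$-equivariant. Since $\gamma<d/2\le d-1$, the function $v$ lies in $H^1_{\rm loc}$ and is $a_0$-harmonic across the origin. Its conormal derivative on the unit sphere is $t_0\,e\theta$ with $t_0>0$.

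**Step 2: the ensemble.** Let $\omega_0,\omega_1,\ldots$ be independent centered Gaussian fields with values in $\mathbb R^d$ and covariance $\epsilon_0^2e^{-|x-y|}I$. Set

$$\omega=\sum_{n\ge0}2^{-n\beta/2}\omega_n(2^{-n}\cdot),\qquad\Gamma(y)=\chi(2y)\,\mathrm{Id}+(1-\chi(2y))\,a_0(y/|y|).$$

Let $\mathbb P$ be the law of $b=\Gamma(\omega)$. The covariance of $\omega$ is bounded by $C\epsilon_0^2(1+|x-y|)^{-\beta}$, and $\Gamma$ is smooth and Lipschitz. So $\mathbb P$ is stationary and ergodic. The Gaussian logarithmic Sobolev inequality and (2.2) give (LSI) once $\epsilon_0$ is small; see also [DG, Theorem 3.1].

The law is $O(d)$-invariant, so $\bar a$ is isotropic and positive definite. Thus $\bar a$ is a scalar if $m=1$, and $\bar a\xi=s_1\xi+s_2\xi^T+s_3(\operatorname{tr}\xi)I$ if $m=d$.

It follows that $ex$ and $|x|^{-d}ex$ are $\bar a$-harmonic away from the origin. For $m=d$, use that $|x|^{-d}x$ is harmonic and has a symmetric trace-free gradient. Their conormal derivatives on the unit sphere are $t_1e\theta$ and $-t_2e\theta$, with $t_1,t_2>0$.

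Let $\hat a=a_0(\theta)$ in $B_R$ and $\hat a=\bar a$ outside. With $c_1=(t_1+t_2)/(t_0+t_2)>0$, define

$$\bar u(x)=\begin{cases}c_1R^\gamma v(x)&|x|<R,\\ \big(1+(c_1-1)R^d|x|^{-d}\big)ex&|x|\ge R.\end{cases}$$

Values and conormal derivatives match on $\partial B_R$. Hence $\bar u$ is $\hat a$-harmonic in $\mathbb R^d$.

**Step 3: the shift.** Let

$$h(x)=R^\eta\Big(1-\frac{|x|^2}{R^2}\Big)_+^{d+1}\frac{x}{\sqrt{1+|x|^2}},\qquad a=\Gamma(\omega+h).$$

Then $|\nabla^ih|\lesssim R^\eta(1+|x|)^{-i}1_{B_R}$ for $i\le d$. The Cameron–Martin space of $\omega_0$ is $H^{(d+1)/2}$, which contains $H^d$. Realizing $h$ as a shift of $\omega_0$ alone costs squared norm at most $CR^{d+2\eta}$.

Alternatively, a dyadic partition of unity gives $h=\sum_{2^n\le4R}h_n(2^{-n}\cdot)$ with $\|h_n\|_{H^d}\lesssim R^\eta$. Shifting each $\omega_n$ by $2^{n\beta/2}h_n$ costs squared norm at most $CR^{\beta+2\eta}$. So the Cameron–Martin norm of $h$ for $\omega$ satisfies

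$$\|h\|_{\mathcal H}^2\lesssim R^{\bar\beta+2\eta}.\tag{7.1}$$

In particular the law of $a$ is absolutely continuous with respect to $\mathbb P$, so $a\in\Omega_0$ almost surely.

Outside $B_R$ we have $a=b$. Inside $B_R$,

$$|a-\hat a|\lesssim(1+|\omega|)\min\{1,|h|^{-1}\}.\tag{7.2}$$

Indeed, if $|h|\ge2(1+|\omega|)$, then $|\omega+h|\ge1$ and the direction of $\omega+h$ is within $2|\omega|/|h|$ of $\theta$. Otherwise (7.2) is trivial.

**Step 4: the corrector of the shifted field.** Let $L=R^{1-\beta_1/3}$. Let $\zeta$ be a cutoff equal to 0 in $B_R$ and to 1 outside $B_{R+L}$, with $|\nabla\zeta|\lesssim1/L$. Put

$$\xi=\zeta\nabla\bar u,\qquad z=ex+\phi(a)-\bar u-\xi_i\phi_i(b).$$

By (2.4) and the equation for $\bar u$,

$$\nabla\cdot(a\nabla z+f)=0,\qquad f=(1-\zeta)(a-\hat a)\nabla\bar u+\mathcal R,$$

where $\mathcal R$ is formed with the correctors of $b$ and vanishes in $B_R$.

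Outside $B_{R/2}$ we have $|\nabla\bar u|\lesssim1$. There are three contributions to $\mathbb E\int_{B_{R/2}^c}|f|^2$.

- On $B_R\setminus B_{R/2}$ we have $|h|\gtrsim R^\eta(1-|x|/R)^{d+1}$. By (7.2) this region contributes at most $CR^{d-\eta/(d+1)}$.
- The first term of $f$ on $B_{R+L}\setminus B_R$ contributes at most $CR^{d-1}L$.
- We have $|\nabla\xi|\lesssim L^{-1}1_{B_{2R}}+R^d|x|^{-d-1}1_{B_R^c}$, and Theorem C gives $\mathbb EX(x)^2\lesssim(1+|x|)^{2-\beta_1}$. So $\mathcal R$ contributes at most $CR^{d+2-\beta_1}L^{-2}$.

Together,

$$\mathbb E\|f\|_{L^2(B_{R/2}^c)}\lesssim R^{d/2-\nu}.\tag{7.3}$$

In $B_{R/2}$, (7.2) gives

$$|f|\lesssim(1+|\omega|)\min\Big\{1,\frac{R^{-\eta}}{|x|\wedge1}\Big\}R^\gamma|x|^{-\gamma}.$$

Let $s\ge2$ be such that $\tau_s:=d/s-\gamma\in(0,\tau]$. Integrate separately over $|x|<R^{-\eta}$, $R^{-\eta}<|x|<1$ and $1<|x|<R/2$. This gives

$$\mathbb E\|f\|_{L^s(B_{R/2})}\lesssim R^\gamma\big(R^{-\eta\tau_s}+R^{\tau_s-\eta}\big).\tag{7.4}$$

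In particular $f\in L^2$ almost surely. The function $z$ is sublinear. By Poincaré's inequality, so is a potential of $T_af$, modulo constants. Their difference is $a$-harmonic, so the Liouville property of §2.1 gives $\nabla z=T_af$.

Since $v$ is not harmonic, we can fix $\psi\in C_c^\infty(B_1;\mathbb R^m)$ with $\int\nabla\psi\cdot\nabla v=1$. We claim that

$$\mathbb E\Big|\int\nabla\psi\cdot\nabla z\Big|=o(R^\gamma).\tag{7.5}$$

If $m=d$, take $s=2$, so that $\tau_s=\tau$. Since $d/2-\nu<\gamma$, the energy estimate, (7.3) and (7.4) give (7.5).

If $m=1$, choose $s>d$ so close to $d$ that $0<1-d/s<\eta\tau_s$. This is possible because $\tau_s\to\tau>0$ as $s\downarrow d$. The local boundedness theorem [GT, Theorem 8.17] and Poincaré's inequality give

$$\operatorname*{osc}_{B_{R/4}}z\lesssim R^{1-d/2}\|\nabla z\|_{L^2}+R^{1-d/s}\|f\|_{L^s(B_{R/2})}.$$

By the energy estimate, Hölder's inequality, (7.3) and (7.4),

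$$\mathbb E\operatorname*{osc}_{B_{R/4}}z\lesssim R^{1-\nu}+R^\gamma\big(R^{1-d/s-\eta\tau_s}+R^{\tau-\eta}\big)=o(R^\gamma).$$

An integration by parts gives (7.5).

**Step 5: conclusion.** Let $Z=\int\nabla\psi\cdot\nabla\phi$. In $B_1$ we have $\phi(a)=c_1R^\gamma v+z-ex$. So (7.5) shows that, for large $R$, $Z(a)\ge c_1R^\gamma/2$ with probability at least $1/2$.

The Cameron–Martin density of the shift has second moment $\exp(\|h\|_{\mathcal H}^2)$. Cauchy–Schwarz and (7.1) therefore give, for the unshifted ensemble,

$$\mathbb P\big(Z\ge c_1R^\gamma/2\big)\ge\tfrac14\exp\big(-CR^{\bar\beta+2\eta}\big).$$

Since $\alpha\gamma>\bar\beta+2\eta$, letting $R\to\infty$ yields $\mathbb E\exp(c|Z|^\alpha)=\infty$ for every $c>0$. Finally $|Z|=|\int\Delta\psi\cdot\phi|\lesssim X(0)$, which gives the statement for $X(0)$. $\square$
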